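\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\df}{\operatorname{def}}

\title{A short proof of Tur\'an's theorem for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeMarco and Kahn proved that if
$p\ge C_r\,n^{-2/(r+1)}(\log n)^{2/((r+1)(r-2))}$, then with high probability
every largest $K_r$-free subgraph of $G_{n,p}$ is $(r-1)$-partite. We give a
short proof, for all $r\ge3$ and the whole range of $p$. Like the earlier
proofs, it starts from the sparse stability theorem. Unlike them, it needs no
structure theory of maximum cuts. That theory is replaced by one elementary
lemma, a Janson-type inequality that holds simultaneously for all near-optimal
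members of an arbitrary set family.
\end{abstract}

\section{Introduction}

We prove the following theorem. Logarithms are natural, and ``w.h.p.'' means
with probability tending to $1$ as $n\to\infty$.

\begin{theorem}[DeMarco and Kahn \cite{DK3,DK}]\label{main}
For every $r\ge3$ there is a $C$ such that if
\begin{equation}\label{hyp}
C\,n^{-\frac{2}{r+1}}(\log n)^{\frac{2}{(r+1)(r-2)}}\le p=p(n)\le 1,
\end{equation}
then w.h.p.\ every largest $K_r$-free subgraph of $G_{n,p}$ is $(r-1)$-partite.
\end{theorem}

\paragraph{Previous work.}
Babai, Simonovits and Spencer \cite{BSS} proved the conclusion for $r=3$ and
$p\ge1/2$. Brightwell, Panagiotou and Steger \cite{BPS} proved it for all $r$
and $p\ge n^{-c_r}$, with a small $c_r>0$. DeMarco and Kahn proved
Theorem~\ref{main} for $r=3$ in \cite{DK3} and, by a much longer argument, for
$r\ge4$ in \cite{DK}. Hoshen and Samotij \cite{HS} gave a second proof, which
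covers all nonbipartite, edge-critical, strictly $2$-balanced graphs and gives
an explicit constant. Hoshen, Samotij and Zhukovskii \cite{HSZ} showed that
this constant is sharp.

The central difficulty is as follows. Let $xy$ be a pair inside one part of a
fixed balanced $(r-1)$-partition. It is likely that $xy$ forms many copies of
$K_r$ with edges crossing the partition. Near the threshold, however, this
fails with polynomially small probability, and there are exponentially many
partitions. One must show that the exceptional partitions are not nearly
maximum cuts.

Both \cite{DK} and \cite{HS} do this by developing a theory of \emph{rigid}
graphs and their \emph{cores}, proving a correlation inequality for cores, and
running a delicate multi-step switching process that reduces to the rigid
case. Hoshen's recent work on the Fano plane \cite{H} builds on the same
approach.

\paragraph{What is new.}
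Our contribution is the proof. We do not recover the sharp constant of
\cite{HS}. The main new ingredient is Lemma~\ref{key}, whose one-page proof
replaces all the machinery just described. The idea is to follow a single cut,
the one maximising a multiple of its size \emph{minus a penalty} for the
cliques it supports. If we plant a new clique across this cut, the optimiser
may change completely, but the new optimiser must still contain the planted
edges. A first and second moment calculation turns this into an exponential
tail bound.

Two applications of Lemma~\ref{key} prove Theorem~\ref{main} for all $p$ up to
a small constant (Section~\ref{sparse}). A variant of the planting step handles
larger $p$ (Section~\ref{dense}), so no earlier case of the theorem is quoted.
We also do without the polynomial concentration and the extended
Riordan--Warnke inequality of \cite{DK}, and the random sparsification of
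\cite{HS}.

Several ideas are borrowed. The set-up in Section~\ref{setup} is that of
\cite{DK3,DK}. The division into a low-degree graph and a union of large stars
in Section~\ref{sparse} follows \cite{HS}, which draws on \cite{BMSW}. The fact
that adding crossing edges preserves a maximum cut is exploited in
\cite{BPS,DK}. Locating the added elements inside one set chosen from the
enlarged configuration is in the spirit of Park and Pham \cite{PP}.

\paragraph{Results used.}
As in \cite{DK3,DK,HS}, the starting point is the following approximate
statement. It holds already at densities where the conclusion of
Theorem~\ref{main} is false.

\begin{theorem}[Conlon and Gowers \cite{CG}; see also Samotij \cite{S}]\label{stab}
For all $r\ge3$ and $\beta>0$ there is a $C'$ such that if
$p\ge C'n^{-2/(r+1)}$, then w.h.p.\ every $K_r$-free subgraph of $G_{n,p}$
containing at least a $1-\frac1{r-1}$ fraction of its edges can be made
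$(r-1)$-partite by deleting at most $\beta n^2p$ edges.
\end{theorem}

Otherwise we use only three textbook inequalities \cite[Chapter 2]{JLR}.
\begin{itemize}
\item \emph{Chernoff.} A binomial variable $X$ with mean $\mu$ satisfies
$\Pr(X\le\mu-t)\le e^{-t^2/(2\mu)}$ and
$\Pr(X\ge\mu+t)\le e^{-t^2/(2\mu+2t/3)}$ for $t\ge0$.
\item \emph{Harris.} In $G_{n,p}$, an increasing event and a decreasing event
are negatively correlated.
\item \emph{Bounded differences.} If $X$ is a function of $N$ independent
variables, each of which affects it by at most $a$, then
$\Pr(X\le\E X-t)\le e^{-t^2/(2Na^2)}$ for $t\ge0$.
\end{itemize}

\section{A lower-tail bound for all near-optimal sets}\label{keysec}

Let $\Gamma$ be a finite set, and let $G\subseteq\Gamma$ contain each element
independently with probability $p>0$. Let $\cC$ be a nonempty family of subsets
of $\Gamma$. The \emph{deficit} of $\Pi\in\cC$ is
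\[
\df^{\cC}_G(\Pi)=\max_{\Pi'\in\cC}|G\cap\Pi'|-|G\cap\Pi|.
\]
Let $\cH$ be a family of $\ell$-element subsets of $\Gamma$. For
$S\subseteq\Gamma$, let $\tau(S)$ be the least size of a set that meets every
member of $\cH$ contained in $S$. Adding an element to $S$ increases $\tau(S)$
by $0$ or $1$.

Fix any probability distribution on $\cH$. Let $A,B$ be samples from it,
independent of each other and of $G$, and put
\[
\rho=\E\big[\mathbf 1_{A\cap B\ne\emptyset}\;p^{-|A\cap B|}\big].
\]
For the uniform distribution, this is the ratio $\overline\Delta/\mu^2$ in
Janson's inequality.

\begin{lemma}\label{key}
For every integer $\ell\ge1$ and every $c\in(0,1]$ there is a
$\gamma=\gamma(\ell,c)>0$ with the following property. Suppose that
$p\le c/(4\ell)$ and that $\Pr(A\subseteq\Pi)\ge c$ for every $\Pi\in\cC$. If
$0\le d\le\gamma/\rho$, then with probability at least $1-2e^{-d}$,
\[
\df^{\cC}_G(\Pi)+\tau(G\cap\Pi)>d\qquad\text{for all }\Pi\in\cC.
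\]
\end{lemma}

Note that the size of $\cC$ plays no role.

\begin{proof}
For every $G\subseteq\Gamma$ define
\[
W(G)=\min_{\Pi\in\cC}\big\{(\ell+1)\df^{\cC}_G(\Pi)+\tau(G\cap\Pi)\big\},
\]
and fix a minimiser $\Pi(G)$. Equivalently, $\Pi(G)$ maximises the \emph{score}
$(\ell+1)|G\cap\Pi|-\tau(G\cap\Pi)$. The key observation is that, for every
$A\in\cH$,
\begin{equation}\label{lock}
A\subseteq\Pi(G)\setminus G\quad\Longrightarrow\quad A\subseteq\Pi(G\cup A).
\end{equation}
Indeed, adding $A$ to $G$ raises the score of $\Pi(G)$ by at least
$(\ell+1)\ell-\ell=\ell^2$. It raises the score of any $\Pi\not\supseteq A$ by
at most $(\ell+1)(\ell-1)=\ell^2-1$.

Write $P(w)=\Pr(W(G)\le w)$ and $\kappa=2\ell(\ell+2)$. Adding one element to
$G$ changes each deficit by at most $1$, and hence changes $W$ by at most
$\ell+2$. So adding at most $2\ell$ elements changes $W$ by at most $\kappa$.
In particular, for each fixed $S$ with $|S|\le2\ell$ and each $w$,
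\begin{equation}\label{lip}
\Pr\big(S\subseteq G,\ W(G)\le w\big)
=p^{|S|}\Pr\big(W(G\cup S)\le w\big)\le p^{|S|}P(w+\kappa).
\end{equation}

Put $w_0=c^2/(32\rho)$. We claim that
\begin{equation}\label{rec}
P(w)\le\tfrac12P(w+2\kappa)\qquad\text{whenever } w\ge0\text{ and }w+\kappa<2w_0.
\end{equation}
Let $P^*=P(w+2\kappa)$, and suppose instead that $P(w)>P^*/2$; then $P^*>0$.
Consider the following function of $G$:
\[
Y=\mathbf 1_{W(G)\le w+\kappa}\cdot{\Pr}_A\big(A\subseteq G\cap\Pi(G)\big).
\]

\emph{First moment.} For fixed $A$, conditioning on $A\subseteq G$ amounts to
replacing $G$ by $G\cup A$. Using \eqref{lock}, and then \eqref{lip} for each
single element of $A$, we get
\begin{align*}
\E Y&=p^\ell\Pr\big(A\subseteq\Pi(G\cup A),\ W(G\cup A)\le w+\kappa\big)\\
&\ge p^\ell\Pr\big(A\subseteq\Pi(G),\ A\cap G=\emptyset,\ W(G)\le w\big)\\
&\ge p^\ell\big(cP(w)-\ell p\,P(w+\kappa)\big)\ \ge\ \tfrac c4\,p^\ell P^*.
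\end{align*}

\emph{Second moment.} If $W(G)\le w+\kappa$, then
$\tau(G\cap\Pi(G))\le w+\kappa$. So the members of $\cH$ inside $G\cap\Pi(G)$
can be split into at most $w+\kappa$ classes, each having a common element.
Cauchy--Schwarz, applied to the probabilities of these classes, gives
\[
Y^2\le(w+\kappa)\,\mathbf 1_{W(G)\le w+\kappa}\cdot
{\Pr}_{A,B}\big(A\cup B\subseteq G,\ A\cap B\ne\emptyset\big).
\]
By \eqref{lip} with $S=A\cup B$, it follows that
$\E Y^2\le(w+\kappa)\,p^{2\ell}\rho\,P^*$.

Since $\Pr(Y>0)\le P^*$, the inequality $(\E Y)^2\le\Pr(Y>0)\,\E Y^2$ now
yields $c^2/16\le(w+\kappa)\rho$. This says that $w+\kappa\ge2w_0$, and so
\eqref{rec} is proved.

Applying \eqref{rec} $\lfloor w_0/(2\kappa)\rfloor$ times, starting from
$w=w_0$, gives
\[
P(w_0)\le2^{-\lfloor w_0/(2\kappa)\rfloor}\le2e^{-w_0/(4\kappa)}.
\]
Take $\gamma=c^2/(128\kappa)$, so that $d\le w_0/(4\kappa)$. If the conclusion
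of the lemma fails, then $W(G)\le(\ell+1)d\le w_0$, and this has probability at
most $2e^{-d}$.
\end{proof}

\section{Set-up}\label{setup}

Fix $r\ge3$ and put $k=r-1$. Assume \eqref{hyp}, with a constant $C\ge6$ to be
chosen in Lemma~\ref{low}, and let $n$ be large. From now on $G=G_{n,p}$ has
vertex set $V=[n]$, and graphs are regarded as subsets of $\Gamma=\binom V2$.

A \emph{cut} is an ordered partition $\Pi=(V_1,\dots,V_k)$ of $V$. When treated
as a set, $\Pi$ stands for the set of pairs with ends in different parts. A cut
is \emph{balanced} if every part has at least $n/r$ vertices. Let
\[
b(G)=\max_\Pi|G\cap\Pi|,\qquad \df_G(\Pi)=b(G)-|G\cap\Pi|.
\]
Then $\df_G(\Pi)\ge\df^{\cC}_G(\Pi)$ for any family $\cC$ of cuts containing
$\Pi$.

Put $\Lambda_j=n^{j-2}p^{\binom j2-1}=(np^{(j+1)/2})^{j-2}$. We have
\begin{equation}\label{Lam}
\Lambda_2=1,\qquad\Lambda_j\ge C\log n\quad(3\le j\le r).
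\end{equation}
For $j=r$ this is immediate from \eqref{hyp}. For $3\le j<r$ it holds because
$np^{(j+1)/2}\ge n^{1/(r+1)}$.

In particular $np^2\ge6\log n$. By Chernoff's inequality and the union bound,
w.h.p.
\begin{equation}\label{deg}
\text{$G$ has all degrees at most $2np$ and all codegrees at most $2np^2$.}
\end{equation}
Likewise, as there are only $k^n$ cuts and $np\to\infty$, w.h.p.
\begin{equation}\label{cuts}
|G|=(1+o(1))n^2p/2,\qquad |G\cap\Pi|\le p|\Pi|+o(n^2p)\quad\text{for all cuts }\Pi.
\end{equation}
Since $pn^{2/(r+1)}\to\infty$, the conclusion of Theorem~\ref{stab} holds
w.h.p.\ for some $\beta=\beta(n)\to0$.

Suppose that $G$ has these three properties. Let $F$ be any largest $K_r$-free
subgraph of $G$, let $\Pi=(V_1,\dots,V_k)$ be a cut maximising $|F\cap\Pi|$, and
put
\[
I=F\setminus\Pi,\qquad L=(G\cap\Pi)\setminus F,\qquad m=|I|.
\]
Then:
\begin{itemize}
\item[(F1)] $\df_G(\Pi)+|L|\le m=o(n^2p)$;
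\item[(F2)] $\Pi$ is balanced;
\item[(F3)] every vertex $x$ has at least $\deg_I(x)$ $F$-neighbours in each
part of $\Pi$.
\end{itemize}
To see (F1), note that $|G\cap\Pi|-|L|+m=|F|\ge b(G)\ge(1-1/k)|G|$, and apply
Theorem~\ref{stab}. Next, (F1) gives $|G\cap\Pi|\ge(1-1/k)|G|-o(n^2p)$, so
$|\Pi|\ge(1-1/k)n^2/2-o(n^2)$ by \eqref{cuts}. Since
\[
|\Pi|=\Big(1-\frac1k\Big)\frac{n^2}2-\frac12\sum_i\Big(|V_i|-\frac nk\Big)^2,
\]
every part has size $n/k+o(n)$, which gives (F2). If (F3) failed, moving $x$ to
another part would increase $|F\cap\Pi|$.

We must show that $m=0$. Let $p_0=r^{-r-3}$. By splitting the sequence $p(n)$
into two subsequences, we may treat the cases $p\le p_0$ and $p>p_0$ separately.

\section{The case $p\le p_0$}\label{sparse}

We apply Lemma~\ref{key} twice, once for the low-degree part of $I$ and once
for its vertices of high degree.

\begin{lemma}\label{low}
There is an $\eta=\eta(r)\in(0,1/6]$ such that, with $C=1/\eta$ and
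$D=\lceil\eta np/\log n\rceil$, the following holds w.h.p. Let $Q$ be any graph
on $V$ with $1\le|Q|\le\eta n^2p/\log n$ and maximum degree at most $D$. Let
$\Pi$ be any balanced cut disjoint from $Q$, and let $L$ be any set of pairs
such that $Q\cup((G\cap\Pi)\setminus L)$ is $K_r$-free. Then
\[
\df_G(\Pi)+|L|>6|Q|\log n.
\]
\end{lemma}

\begin{proof}
Fix $Q$ and put $q=|Q|$. Let $\cC$ be the family of balanced cuts disjoint from
$Q$; we may assume that it is nonempty. Choose $xy\in Q$ uniformly, then choose
an $(r-2)$-set $Z\subseteq V\setminus\{x,y\}$ uniformly, and let
\[
A=\binom{\{x,y\}\cup Z}{2}\setminus\{xy\}.
\]
Let $\cH$ be the set of possible values of $A$, so that $\ell=\binom r2-1$. Any
$\Pi$ and $L$ as in the statement satisfy $|L|\ge\tau(G\cap\Pi)$.

If $\Pi\in\cC$, then $x$ and $y$ lie in the same part, and $A\subseteq\Pi$
whenever $Z$ has one vertex in each of the other parts. This has probability at
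least $(n/r)^{r-2}/n^{r-2}\ge c:=r^{-r}$. Also $p\le p_0\le c/(4\ell)$.

To bound $\rho$, condition on $B$ and let $R$ be its set of $r$ vertices. Put
$i=|\{x,y\}\cap R|$ and $j=i+|Z\cap R|$. Implied constants in this proof depend
only on $r$. We have $\Pr(i=1)=O(D/q)$ and $\Pr(i=2)=O(1/q)$. Given $xy$, each
value of $j$ has probability $O(n^{i-j})$. Moreover $|A\cap B|\le\binom j2$, and
$|A\cap B|\le\binom j2-1$ when $i=2$. So $A\cap B\ne\emptyset$ requires $j\ge2$,
and requires $j\ge3$ when $i=2$. The cases $i=0,1,2$ therefore give
\[
\rho=O\bigg(\sum_{j=2}^r\frac1{n^2p\,\Lambda_j}
+\sum_{j=2}^r\frac{D}{q\,np\,\Lambda_j}
+\sum_{j=3}^r\frac1{q\,\Lambda_j}\bigg)
=O\Big(\frac{\eta}{q\log n}\Big).
\]
Here we used \eqref{Lam}, $q\le\eta n^2p/\log n$ and $D\le2\eta np/\log n$.

Thus, for small enough $\eta=\eta(r)$, Lemma~\ref{key} applies with
$d=6q\log n$. Summing over all $Q$, the failure probability is at most
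$\sum_{q\ge1}n^{2q}\cdot2n^{-6q}=o(1)$.
\end{proof}

Fix $\eta$, $C$ and $D$ as in Lemma~\ref{low}. A \emph{fan} consists of a
nonempty set $X\subseteq V$ and, for each $x\in X$, disjoint sets
$N_1(x),\dots,N_k(x)\subseteq V\setminus\{x\}$, each of size at least $\eta np$.
We require that the unions $N^*(x)=\bigcup_iN_i(x)$ satisfy
\[
|N^*(x)|\le2np,\qquad|N^*(x)\cap N^*(x')|\le2np^2\quad(x\ne x').
\]
The \emph{spokes} of the fan are the pairs $xz$ with $x\in X$ and
$z\in N^*(x)$. Its \emph{rims} are the cliques $\binom{\{z_1,\dots,z_k\}}2$
such that, for some $x\in X$, we have $z_i\in N_i(x)$ for every $i$.

\begin{lemma}\label{high}
There is a $\delta=\delta(r)>0$ such that the following holds w.h.p. For every
fan with $|X|\le\delta n$ whose spokes all lie in $G$, every set of pairs that
meets all rims contained in $G$ has size greater than $2r^2|X|np$.
\end{lemma}

\begin{proof}
Fix a fan with $|X|=t\le\delta n$, and let $\cH$ be its set of rims. Choose a
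rim $A$ by picking $x\in X$ uniformly, and then each $z_i\in N_i(x)$ uniformly
and independently. Let $x'$ be the corresponding vertex for $B$.

Given $x$, a fixed $j$-subset of $N^*(x)$ lies in $\{z_1,\dots,z_k\}$ with
probability at most $(\eta np)^{-j}$. So, given $x$ and $x'$, the rims $A$ and
$B$ share exactly $j$ vertices with probability at most
$|N^*(x)\cap N^*(x')|^j(\eta np)^{-2j}$. Since $\Pr(x=x')=1/t$,
\begin{align*}
\rho&\le\sum_{j=2}^kp^{-\binom j2}\,\frac{(2np)^j/t+(2np^2)^j}{(\eta np)^{2j}}\\
&=O\bigg(\sum_{j=2}^k\Big(\frac1{tnp\,\Lambda_{j+1}}+\frac1{n^2p\,\Lambda_j}\Big)\bigg)
=O\Big(\frac{1/\log n+\delta}{tnp}\Big),
\end{align*}
with implied constants depending only on $r$ and $\eta$. For small enough
$\delta$, we may therefore apply Lemma~\ref{key} with $\cC=\{\Gamma\}$, $c=1$,
$\ell=\binom k2$ and $d=2r^2tnp$. It gives $\Pr(\tau(G)\le d)\le2e^{-d}$. The
event $\tau(G)\le d$ is decreasing, so by Harris's inequality
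\[
\Pr\big(\text{all spokes lie in }G,\ \tau(G)\le d\big)\le2e^{-d}p^{\sigma},
\]
where $\sigma$ is the number of distinct spokes.

It remains to sum over fans. Given $X$, a fan is determined by recording, for
each of the at most $tn$ pairs $uv$ meeting $X$, which $N_i(u)$ (if any)
contains $v$ and which $N_i(v)$ (if any) contains $u$. There are at most $r^2$
options for each pair, and all but one of them make it a spoke. Hence the sum
of $p^\sigma$ over all fans on $X$ is at most $(1+r^2p)^{tn}\le e^{r^2tnp}$.
The total failure probability is at most $\sum_{t\ge1}2n^te^{-r^2tnp}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $p\le p_0$]
Assume that $G$ has the properties in Section~\ref{setup} and in
Lemmas~\ref{low} and~\ref{high}. Take $F,\Pi,I,L,m$ as in Section~\ref{setup},
and suppose that $m\ge1$.

Let $X=\{x:\deg_I(x)\ge\eta np\}$, so that $|X|\le2m/(\eta np)=o(n)$. If $X$ is
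nonempty, then by (F3) and \eqref{deg} the sets $N_i(x)=N_F(x)\cap V_i$ form a
fan with all spokes in $F$. Its rims lie in $\Pi$, and none lies in $F$ because
$F$ is $K_r$-free. So $L$ meets every rim contained in $G$, and
Lemma~\ref{high} gives $m\ge|L|\ge4|X|np$. This inequality also holds if $X$ is
empty. By \eqref{deg}, at most $2np|X|\le m/2$ edges of $I$ meet $X$.

The other edges of $I$ form a graph $J$ with $|J|\ge m/2$ and maximum degree
less than $\eta np$. Let $Q_0$ be a maximal subgraph of $J$ with maximum degree
at most $D$. Every edge of $J\setminus Q_0$ meets one of the at most $2|Q_0|/D$
vertices of degree $D$ in $Q_0$. Thus
\[
m/2\le|J|\le|Q_0|+\frac{2|Q_0|}{D}\,\eta np\le3|Q_0|\log n.
\]
So we can choose $Q\subseteq Q_0$ with exactly $\lceil m/(6\log n)\rceil$ edges,
and this number is at most $\eta n^2p/\log n$ by (F1). The cut $\Pi$ is balanced
and disjoint from $Q$, and $Q\cup((G\cap\Pi)\setminus L)\subseteq F$ is
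$K_r$-free. Lemma~\ref{low} now gives $\df_G(\Pi)+|L|>6|Q|\log n\ge m$,
contradicting (F1).
\end{proof}

\section{The case $p>p_0$}\label{dense}

When $p$ is large, the structure we wish to plant may already be partly present,
so \eqref{lock} need not apply. We compensate by also deleting one edge inside a
part.

Let $\Pi=(V_1,\dots,V_k)$ be a cut, and let $M$ be a matching of pairs inside
$V_1$. A \emph{cherry} is a pair $(xy,z)\in M\times V_2$ with $xz,yz\in G$. Let
$T_G(M,\Pi)$ be the number of cherries.

\begin{lemma}\label{cherry}
There is an $\varepsilon=\varepsilon(r)\in(0,1)$ such that the following holds
w.h.p. For every balanced cut $\Pi$ and every matching $M$ of pairs inside $V_1$
with $1\le|M|\le\varepsilon n$,
\[
2\df_G(\Pi)+T_G(M,\Pi)>\varepsilon|M|n.
\]
\end{lemma}

\begin{proof}
Put $\alpha=p_0/(4r)$ and $h=\lceil8/\alpha\rceil$, and let
$\varepsilon\le1/(2rh)$ be small. Fix a matching $M$ of size $s$, where
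$1\le s\le\varepsilon n$, and a set $U$ of $hs\le n/(2r)$ vertices not covered
by $M$. Let $\cC$ be the family of balanced cuts with $M$ inside $V_1$ and
$U\subseteq V_2$; we may assume that it is nonempty. For every graph $G$ on $V$
define
\[
W(G)=\min_{\Pi\in\cC}\{2\df_G(\Pi)+T_G(M,\Pi)\},
\]
and fix a minimiser $\Pi(G)$. It maximises the score $2|G\cap\Pi|-T_G(M,\Pi)$.
Write $P(w)=\Pr(W(G)\le w)$.

Let $\mathcal E$ be the event that every $S\subseteq V\setminus U$ with
$|S|\ge n/(2r)$ sends at least $\alpha|U|n$ edges to $U$. By Chernoff's
inequality, $\mathcal E$ fails with probability at most
$2^ne^{-\alpha|U|n/4}\le e^{-sn}$.

Let $0\le w\le2\varepsilon sn$. Suppose that $G\in\mathcal E$ and $W(G)\le w$,
and write $\Pi(G)=(V_1,\dots,V_k)$. A \emph{move} from $G$ is a choice of
$xy\in M$, $z\in V_2\setminus U$ and $u\in U$ such that $zu\in G$ and $(xy,z)$
is not a cherry. There are at least $(\alpha sn-w)|U|$ moves. The result of the
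move is
\[
G'=(G\cup\{xz,yz\})\setminus\{zu\}.
\]
The move adds $a\in\{1,2\}$ edges and deletes one. So the probability of $G'$ is
at least $p_0$ times that of $G$.

The move raises the score of every cut in $\cC$ with $z$ in its second part,
including $\Pi(G)$, by exactly $2a-1$. Every other cut in $\cC$ loses the
crossing edge $zu$, so its score rises by at most $2a-2$. Hence $z$ lies in the
second part of $\Pi(G')$, and $(xy,z)$ is a cherry for $G'$ and $\Pi(G')$. Also
$b(G')\le b(G)+a$, so the deficit of $\Pi(G)$ does not increase, and
$W(G')\le w+1$.

Consequently, any given $G'$ is the result of at most $3(w+1)|U|$ moves in
total. There are at most $w+1$ choices for $(xy,z)$, at most $|U|$ for $u$, and
three for the set of added edges. Counting moves, each weighted by the
probability of its starting graph, gives
\[
p_0(\alpha sn-w)\Pr\big(\mathcal E,\ W(G)\le w\big)\le3(w+1)P(w+1).
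\]
For small enough $\varepsilon=\varepsilon(r)$, this implies
$P(w)\le e^{-sn}+\frac12P(w+1)$ for all $0\le w\le2\varepsilon sn$. Iterating
from $w=\varepsilon sn$, we obtain
\[
P(\varepsilon sn)\le2e^{-sn}+2^{-\varepsilon sn}.
\]

Any pair $(M,\Pi)$ violating the lemma gives $W(G)\le\varepsilon sn$ for a
suitable $U\subseteq V_2$. For each $s$ there are at most $n^{(h+2)s}$ choices
of $(M,U)$, so the union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $p>p_0$]
Let $\zeta=\varepsilon/(4k^2+1)$, which is less than $1/r$. Consider disjoint
sets $U_1,\dots,U_k\subseteq V$, each of size at least $\zeta n$. The number of
$k$-cliques of $G$ with one vertex in each $U_i$ has mean at least
$p_0^{\binom k2}(\zeta n)^k$, and each pair affects it by at most $n^{k-2}$. By
the bounded differences inequality, it is at least half its mean with
probability $1-e^{-\Omega(n^2)}$. So w.h.p.\ this holds for all of the at most
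$r^n$ choices of the sets.

Assume this, together with the properties in Section~\ref{setup} and
Lemma~\ref{cherry}. Take $F,\Pi,I,L,m$ as in Section~\ref{setup}, and suppose
that $m\ge1$. By (F1), only $o(n^k)$ $k$-cliques contain an edge of $L$. So
whenever $U_i\subseteq V_i$ and $|U_i|\ge\zeta n$ for all $i$, the graph $F$
contains a $k$-clique with one vertex in each $U_i$. Since $F$ is $K_r$-free,
this has two consequences.
\begin{itemize}
\item[(a)] Every vertex $x$ has $\deg_I(x)<\zeta n$. Otherwise, by (F3), we
could take $U_i=N_F(x)\cap V_i$ and add $x$ to the resulting clique.
\item[(b)] If $xy\in I$ lies inside $V_i$, then for some $j\ne i$ the vertices
$x,y$ have fewer than $\zeta n$ common $F$-neighbours in $V_j$. Otherwise we
could take these common neighbourhoods as the sets $U_j$, take $U_i=V_i$, and
replace the vertex of the resulting clique in $V_i$ by $x$ and $y$.
\end{itemize}

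After relabelling the parts, at least $m/k^2$ edges of $I$ satisfy (b) with
$(i,j)=(1,2)$. By (a), we can greedily choose from them a matching $M$ of size
$s=\lceil m/(2k^2\zeta n)\rceil$. By (F1), $1\le s\le\varepsilon n$.

By (b), at most $\zeta sn$ cherries have both of their edges in $F$. Every other
cherry contains an edge of $L$. Since $M$ is a matching, no edge lies in two
cherries. Therefore, by (F1),
\[
2\df_G(\Pi)+T_G(M,\Pi)\le2\df_G(\Pi)+|L|+\zeta sn
\le2m+\zeta sn\le(4k^2+1)\zeta sn=\varepsilon sn.
\]
This contradicts Lemma~\ref{cherry}. Hence $m=0$, and Theorem~\ref{main} is
proved.
\end{proof}

\end{document}
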